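\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\Hol}{\operatorname{Hol}}

\title[Pretzel knots with one unit parameter]
{Reduced pretzel knots with one unit parameter are independent in concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the odd pretzel knots $P(1,p_0,\dots,p_{N-1})$ with
$p_i\notin\{-3,-1,1\}$ and any number of strands. Those with at least
five strands and no cyclically adjacent pair $q,-q$ among the $p_i$ are
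shown to be linearly independent in the topological concordance group,
even modulo all fibered knots. This classifies them up to concordance,
and separates all their distinct reorderings and reverses. It also proves
the slice--ribbon conjecture for every connected sum of knots in the
family and their mirrors. The obstruction is a holonomy on higher-order
Alexander modules, built from the $p$-adic expansion and contraction of a
non-monic Alexander module.
\end{abstract}

\maketitle

\section{Introduction}

If $N$ is even and $p_0,\dots,p_{N-1}$ are odd, the pretzel link
$P(1,p_0,\dots,p_{N-1})$ is a knot. Orient it so that the arcs between
twist regions run in the direction of increasing index. Unless stated
otherwise, slice disks and concordances are locally flat. We write $-K$
for the reversed mirror of $K$.

Greene and Jabuka \cite{GJ}, Lecuona \cite{Lec}, Miller \cite{Mil1}, Kim,
Lee, and Song \cite{KLS}, and finally Saurabh \cite{Sau} determined which
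three-strand pretzel knots are slice. With more strands the order of the
parameters matters, and neither the double branched cover nor the
Fox--Milnor condition sees it. The classifications in
\cite{Bry,Lec,LW} therefore hold up to reordering. Herald, Kirk, and
Livingston \cite{HKL} computed twisted Alexander polynomials to show that
$P(3,5,-3,-5,7)$ is not slice and that the $24$ mutants of
$P(3,7,9,11,15)$ are pairwise nonconcordant. Miller \cite{Mil2} treated
many four-strand mutants of ribbon knots, and Aceto, Kim, Park, and Ray
\cite{AKPR} treated four-strand links.

Sliceness is the first case of a larger problem, which is to find all
concordance relations among the knots of a family. Lisca \cite{Lis}
solved it smoothly for two-bridge knots. We solve it topologically for a
family of pretzel knots that has unbounded genus and is closed under
reordering.

A \emph{word} is a sequence $w=(p_0,\dots,p_{N-1})$ of even length, taken
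up to cyclic rotation, whose letters are odd integers other than
$-3,-1,1$. Put
\[
P_w=P(1,p_0,\dots,p_{N-1}).
\]
Flypes move the parameter $1$ to any position, so $P_w$ is well defined.
It bounds a plumbing of $N$ annuli with $(p_i+1)/2$ full twists. The
restriction on the letters says that each annulus has at least two full
twists, of either sign.

A word is \emph{reduced} if no two cyclically adjacent letters are
opposite. Deleting adjacent opposite pairs turns any word $w$ into a
unique reduced word $w^{\mathrm{red}}$. Each deletion is realized by a
band move that splits off an unknot \cite[Proposition~2.1]{Lec}; see also
\cite[Section~2]{Sau}. Hence there is a ribbon concordance between $P_w$
and the smaller knot $P_{w^{\mathrm{red}}}$. The empty word gives the
unknot, and words of length two give two-bridge knots of genus one. The
remaining knots satisfy no relation.

\begin{theorem}\label{thm:main}
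As $w$ ranges over the reduced words of length at least four, the knots
$P_w$ are linearly independent in the topological concordance group. They
remain independent modulo the subgroup generated by all fibered knots and
all two-bridge knots of genus one.
\end{theorem}

There is no hypothesis on the Alexander polynomial. For example,
$P(1,5,7,-5,-7)$ is a mutant of a ribbon knot and has infinite order.

\begin{corollary}\label{cor:class}
Suppose $w^{\mathrm{red}}$ has length at least four, and let $w'$ be any
word. Then $P_w$ and $P_{w'}$ are concordant, smoothly or topologically,
if and only if $w^{\mathrm{red}}=w'^{\mathrm{red}}$. The knot $P_w$ is
concordant to its reverse if and only if $w^{\mathrm{red}}$, read
backwards, is the same cyclic word.
\end{corollary}

In particular, two such concordant knots have a common ribbon
predecessor, as Gordon's relative form of the slice--ribbon problem
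\cite{Gor} predicts.

\begin{corollary}[Slice--ribbon for connected sums]\label{cor:sums}
A connected sum of knots $\pm P_w$ is smoothly slice if and only if it is
ribbon. If no summand has reduced length two, or if there is only one
summand, then it is topologically slice if and only if it is ribbon.
\end{corollary}

The proof needs both the single unit parameter and the absence of Hopf
bands. We make no claim about other pretzel knots.

Here is the plan. Section~\ref{sec:cover} describes the infinite cyclic
cover of $P_w$. Given a slice connected sum, Section~\ref{sec:chars}
constructs characters of the Alexander module of the disk that are trivial
towards one end of the cover. In Section~\ref{sec:hol}, two characters
that are trivial towards opposite ends define an automorphism of every
higher-order Alexander module. For suitable characters it is a
transvection on the module of $P_w$. Section~\ref{sec:factor} deduces that
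this module has exactly one composition factor of dimension greater than
one. Sliceness forces that factor to occur in a second summand, and
Section~\ref{sec:match} shows that the second summand is the inverse of
the first.

The four-dimensional input is the metabolizer of Cochran, Orr, and
Teichner \cite{COT}. The holonomy is modeled on the stable and unstable
holonomies of linear cocycles \cite{AV} and on the rigidity of pairs of
Mahler equations \cite{SS}. The index count in Section~\ref{sec:chars}
follows Willis's computation of the scale \cite{Wil}.

\section{The infinite cyclic cover}\label{sec:cover}

Fix a word of length $N\ge2$. To include every two-bridge knot of genus
one, we also allow the letters $1$ and $-3$ when $N=2$. Extend $p_n$
periodically to all $n\in\Z$, and put
\[
a_n=\frac{p_n-1}2,\qquad b_n=\frac{p_n+1}2\ne0 .
\]

The standard Seifert surface of $P_w$ consists of two disks and $N+1$
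bands. Its complement retracts onto a graph with two vertices and one edge
through each space between consecutive bands. Let $g,g'$ be the edges on
the two sides of the band with parameter $p_n$, and let
$\gamma=g^{-1}g'$. The two push-offs of the core of this band are
homotopic to $g\gamma^{b_n}$ and $g\gamma^{-a_n}$. For three strands this
gives Trotter's presentation \cite{Tro}. The push-offs of the unit band
are $g'$ and $g$.

In the infinite cyclic cover $\widetilde X$ of the knot exterior, the
lifted disks join the lifted vertices into two lines. Collapse these to
two base points, and orient each edge from the first to the second. The
unit band identifies the last edge of one copy of the graph with the first
edge of the next. So the fundamental groupoid of $\widetilde X$ is
generated by paths $H_n,V_n$, for $n\in\Z$, with relations
\begin{equation}\label{eq:pres}
H_{n+1}=H_n\gamma_n,\qquad V_n=H_n\gamma_n^{\,b_n},\qquad
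U_n:=V_{n+N}=H_n\gamma_n^{-a_n}.
\end{equation}
The first equation defines $\gamma_n$. The deck transformation $t$
exchanges the base points and sends $H_n,V_n$ to
$H_{n+N}^{-1},V_{n+N}^{-1}$.

We call the generators \emph{bars}. \emph{Column $n$} has inputs $H_n,V_n$
and outputs $U_n,H_{n+1}$, and \emph{gap $n$} lies between columns $n-1$
and $n$. The $n$th \emph{section} is the cyclically ordered set
\[
S_n=(H_n,V_n,V_{n+1},\dots,V_{n+N-1}).
\]
We pass from $S_n$ to $S_{n+1}$ by replacing the inputs of column $n$ with
its outputs. The bars of $S_0$ are the band cores of a lift $F_0$ of the
Seifert surface. Flyping the unit band shows likewise that $S_n$ is the
spine of a lifted Seifert surface $F_n$. Algebraically, the flype is the
pair of identities $H_nV_n^{-1}=U_nH_{n+1}^{-1}$ and
$H_n^{-1}V_n=U_n^{-1}H_{n+1}$.

A \emph{coloring} is a function $\varphi$ on the bars, with values in a
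field of characteristic zero, that satisfies the additive form of
\eqref{eq:pres}. Write $\theta_n=\varphi(\gamma_n)$. A coloring is
determined by its values on any section, and these values are arbitrary.
Rational colorings modulo constants form the space
$C_w=H^1(\widetilde X;\Q)$, and $\theta_0,\dots,\theta_{N-1}$ are
coordinates on it. Let $\tau$ be the shift,
$(\tau\varphi)(H_n)=\varphi(H_{n+N})$, so that $\tau=-t^*$.

The cup product on the capped surface $F_n$ is a $\tau$-invariant
symplectic form $\omega$ on $C_w$. If $x,x'$ are consecutive bars of a
section, then in the coordinates of that section
\begin{equation}\label{eq:omega}
\omega(\mathbf 1_x+\mathbf 1_{x'},\varphi)=\varphi(x)-\varphi(x').
\end{equation}
Let $e_n$ be the coloring that is $1$ on $H_n,V_n$ and $0$ on the rest of
$S_n$. It is $1$ on $U_n,H_{n+1}$ and $0$ on the rest of $S_{n+1}$, and
$\omega(e_n,\varphi)=-b_n\theta_n$. We have
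$\varphi(V_n)+\varphi(U_n)=\varphi(H_n)+\varphi(H_{n+1})$ and
$\varphi(V_n)-\varphi(U_n)=p_n\theta_n$. With \eqref{eq:omega}, this gives
\begin{equation}\label{eq:B}
\omega(\varphi+\tau\varphi,\varphi-\tau\varphi)
=\sum_{n=0}^{N-1}p_n\theta_n^2+\Bigl(\sum_{n=0}^{N-1}\theta_n\Bigr)^2 .
\end{equation}

Put $D_n(s)=b_ns+a_n$ and $D_n^*(s)=a_ns+b_n$. If
$\tau\varphi=s\varphi$, the numbers $\eta_n=(1-s)\varphi(H_n)$ satisfy
$\eta_n=D_n\theta_n$, $\eta_{n+1}=D_n^*\theta_n$, and $\eta_N=s\eta_0$.
The determinant of this system gives the usual formula for the Alexander
polynomial:
\begin{equation}\label{eq:alex}
(s-1)\Delta_{P_w}(-s)\doteq s\prod_{n=0}^{N-1}D_n-\prod_{n=0}^{N-1}D_n^* .
\end{equation}
Its leading coefficient is $\pm\prod b_n$.

\begin{lemma}\label{lem:iso}
Let $w$ be reduced of length $N\ge4$. Suppose that a nonzero complex
coloring $e=y_0e_0+y_1e_1$ satisfies $\omega(e,\tau^me)=0$ for all $m$.
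Then $p_2,\dots,p_{N-1}$ can be grouped into opposite pairs. Moreover,
$\omega(e,\varphi)$ is not a multiple of $\varphi(U_0)-\varphi(U_1)$ or of
$\varphi(V_0)-\varphi(V_1)$.
\end{lemma}

\begin{proof}
Put $k_l=b_ly_l$, so that $-\omega(e,\varphi)=k_0\theta_0+k_1\theta_1$.
Put
\[
E=k_0D_1+k_1D_0^*,\qquad E^*=k_0D_1^*+k_1D_0 .
\]
These polynomials are nonzero because $p_0\ne-p_1$.

Let $e_n^+$ agree with $e_n$ on the outputs of columns $n,n+1,\dots$ and
vanish on the other bars. For large $|s|$, set
\[
\varphi=\sum_{m\in\Z}s^m\bigl(y_0e^+_{mN}+y_1e^+_{mN+1}\bigr).
\]
Then $\tau\varphi=s\varphi$. On columns $0,\dots,N-1$ this function obeys
the coloring rules, except that $y_l$ is added to both outputs of column
$l$ for $l=0,1$. Write $\theta_l=(\varphi(V_l)-\varphi(H_l))/b_l$. The
term indexed by $-m<0$ contributes $-s^{-m}\omega(e,\tau^me)=0$ to
$k_0\theta_0+k_1\theta_1$. So $k_0\theta_0+k_1\theta_1$ is independent of
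$s$.

For $l=0,1$, the modified rules read
\[
\theta_l=\frac{\eta_l+y_l}{D_l},\qquad
\eta_{l+1}=\frac{D_l^*\eta_l+k_l(1-s^2)}{D_l}.
\]
Delete as many opposite pairs as possible from $p_2,\dots,p_{N-1}$,
regardless of position. Let $\rho$ be the number of remaining letters, and
let $D,D^*$ be the products of their polynomials $D_n,D_n^*$. These
products are coprime, and $s\eta_0=\eta_N=(D^*/D)\eta_2$. Hence
\[
G\eta_0=(1-s^2)E^*D^*,\qquad G=sDD_0D_1-D^*D_0^*D_1^* .
\]
The difference between $k_0\theta_0+k_1\theta_1$ and $\eta_0E/(D_0D_1)$
has poles only at roots of $D_0D_1$. Therefore $(1-s^2)EE^*D^*/G$ is
regular away from those roots.

The polynomial $G$ has degree $\rho+3$, is reciprocal up to sign, and has
$G(0)\ne0$. It divides \eqref{eq:alex}, so $1$ is a simple root and $-1$
is not a root. Let $s_0\ne1$ be a root. Since $p_0\ne-p_1$, we can replace
$s_0$ by $1/s_0$ if necessary to arrange that $D_0D_1(s_0)\ne0$. Then
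$D^*(s_0)\ne0$, so $EE^*$ vanishes at $s_0$ to at least the same order as
$G$. As $EE^*$ is also reciprocal, $G/(s-1)$ divides $EE^*$.

Comparing degrees gives $\rho=0$ and $E(0)E^*(0)\ne0$. The two functionals
in the statement have $(k_0,k_1)$ proportional to $(-b_0,a_1)$ and to
$(a_0,-b_1)$. These give $E(0)=0$ and $E^*(0)=0$, respectively.
\end{proof}

\begin{lemma}\label{lem:mahler}
Let $N\ge4$, and let $Y\subset C_w$ be a $\tau$-invariant subspace with
$Y^\perp\subset Y$. Then each of $\tau$ and $\tau^{-1}$ has an eigenvalue
on $Y$ that is not an algebraic integer.
\end{lemma}

\begin{proof}
Otherwise the filtration $Y^\perp\subset Y\subset C_w$ gives
$\Delta_{P_w}(-s)\doteq u(s)f(s)f(s^{-1})$ with $u,f\in\Z[s]$ monic. Then
$|f(0)|=\prod|b_n|$, so the Mahler measure of $\Delta_{P_w}$ is at least
$\prod b_n^2$. On the unit circle $|D_n|=|D_n^*|$. By \eqref{eq:alex}, the
Mahler measure is therefore at most $2\prod\max(|a_n|,|b_n|)$. But every
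letter satisfies $b_n^2/\max(|a_n|,|b_n|)\ge4/3$, and $(4/3)^4>2$.
\end{proof}

\section{Characters that are trivial at one end}\label{sec:chars}

From now on, suppose that
\begin{equation}\label{eq:sum}
K=\varepsilon_1P_{w_1}\mathbin\#\cdots\mathbin\#\varepsilon_rP_{w_r}
\mathbin\#J
\end{equation}
is slice. Here $\varepsilon_i=\pm1$, the summand $J$ is a nontrivial
fibered knot or is absent, and each $w_i$ either has length $N_i=2$ or is
reduced of length $N_i\ge4$. The knot $-P_w$ has the same presentation
\eqref{eq:pres} as $P_w$, with all cup products negated.

Let $W$ be the exterior of a slice disk, let $\widetilde W$ be its
infinite cyclic cover, and put
\[
A=H_1(\widetilde W;\Z)/\text{$\Z$-torsion}.
\]
The image $Z$ of $\operatorname{Hom}(A,\Q)$ in
$\bigoplus_iC_{w_i}\oplus H^1(\widetilde X_J;\Q)$ is a $\tau$-invariant
Lagrangian. Its projection $Z_i$ to $C_{w_i}$ is therefore coisotropic,
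that is, $Z_i^\perp\subset Z_i$. A loop in the cover of the $i$th summand
vanishes in $A$ exactly when $Z_i$ annihilates it.

A character $\delta\colon A\to\C^\times$ is \emph{past-trivial} if, for
each $a\in A$, we have $\delta(t^{-m}a)=1$ for all large $m$. Its
\emph{start} in a pretzel summand is the least $n$ with
$\delta(\gamma_n)\ne1$, or $+\infty$ if there is none. It is trivial on
$H_1(F_n)$ whenever $n$ is at most its start.

Similarly, $\delta$ is \emph{future-trivial} if $\delta(t^ma)=1$ for each
$a$ and all large $m$. Its \emph{end} is the greatest $n$ with
$\delta(\gamma_n)\ne1$, or $-\infty$ if there is none. It is trivial on
$H_1(F_n)$ whenever $n$ exceeds its end.

\begin{lemma}\label{lem:active}
Fix integers $n_1,\dots,n_r$ and an index $i$ with $N_i\ge4$. At least one
of the following exists.
\begin{enumerate}
\item A past-trivial character that starts at $n_i$ in summand $i$, and at
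or after $n_j$ in every other summand $j$.
\item A future-trivial character that ends at $n_i$ in summand $i$, and
before $n_j$ in every other summand $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the columns $n_j,\dots,n_j+N_j-1$ summand by summand, beginning with
summand $i$. Extend the list periodically to an enumeration of all columns
by $k\in\Z$. Write $a_k,b_k,\gamma_k,e_k$ for the data of the $k$th column,
and $T_k$ for the collection of sections, one in each summand, just before
it.

Fix a prime $\ell$ dividing $b_0$, and let $v$ be the $\ell$-adic
valuation. Let $Z^+$ and $Z^-$ be the parts of $Z\otimes\Q_\ell$ on which
the eigenvalues of $\tau$ have absolute value greater than one and less
than one. They have no component in the fibered summand. Call a class
\emph{integral on $T_k$} if, after adding a constant in each summand, its
values on $T_k$ lie in $\Z_\ell$. The sets
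\begin{align*}
L_k^+&=\{\varphi\in Z^+:\varphi\text{ is integral on $T_m$ for all }m\le k\},\\
L_k^-&=\{\varphi\in Z^-:\varphi\text{ is integral on $T_m$ for all }m\ge k\}
\end{align*}
are lattices in $Z^\pm$. Evaluation on $\gamma_k$ embeds $L_k^+/L_{k+1}^+$
and $L_{k+1}^-/L_k^-$ in $b_k^{-1}\Z_\ell/\Z_\ell$. Let their orders be
$\ell^{r_k}$ and $\ell^{s_k}$.

We claim that $r_k+s_k\le v(b_k)$. We may assume that both are positive,
so that $\ell\mid b_k$ and $a_k$ is a unit. Choose $\varphi\in L_k^+$ and
$\varphi'\in L_{k+1}^-$ whose values on $\gamma_k$ have valuations $-r_k$
and $-s_k$. On $T_k$, the class $\varphi'$ differs from an integral one by
$a_k\varphi'(\gamma_k)e_k$. Hence
\[
0=\omega(\varphi,\varphi')\equiv
\pm a_kb_k\,\varphi(\gamma_k)\varphi'(\gamma_k)\pmod{\Z_\ell},
\]
which proves the claim.

Let $f\in\Z[s]$ be the primitive multiple of the characteristic polynomial
of $\tau$ on $Z$. The map $\tau$ shifts each chain of lattices by one
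period. So the sum of the $r_k$ over a period is the valuation of the
leading coefficient of $f$, and the sum of the $s_k$ is $v(f(0))$. Since
$\Delta_K(-s)\doteq f(s)f(s^{-1})$, the product of these two coefficients
is $\pm\prod b_k$. Thus $r_k+s_k=v(b_k)$ for every $k$.

In particular, $r_0>0$ or $s_0>0$. If $r_0>0$, choose
$\varphi\in L_0^+\setminus L_1^+$ and lift it to the expanding part of
$\operatorname{Hom}(A,\Q_\ell)$. Compose the lift with a character of
$\Q_\ell$ whose kernel is $\Z_\ell$. This gives (1). If $s_0>0$, the same
construction gives (2).
\end{proof}

Consider a summand of length at least four. Call a column \emph{initial}
if some past-trivial character starts there, and \emph{final} if some
future-trivial character ends there. A gap is a \emph{transition} if the
column before it is initial and the column after it is final.

\begin{lemma}\label{lem:trans}
In a summand of length at least four, every column is initial or final,
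and every $\gamma_n$ is nonzero in $A$. There is a transition between any
initial column and any later final column. Transitions exist.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:active}. For the second,
take the gap before the first final column that follows the given initial
column. By Lemma~\ref{lem:mahler}, $Z_i\otimes\Q_\ell$ has a nonzero
expanding part for some prime $\ell$, and a nonzero contracting part for
some prime $\ell$. The construction above then gives an initial column and
a final column. Both properties are periodic.
\end{proof}

\section{A metabolic module and its holonomy}\label{sec:hol}

Let $\K$ be the fraction field of $\C[A]$. It carries the automorphism $t$
and the antilinear involution that inverts the elements of $A$. For
elements of $\K$, the symbol $\doteq$ means equality up to a unit of
$\C[A]$. A \emph{module} is a finite-dimensional $\K$-vector space with a
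bijective $t$-semilinear map, also written $t$.

The homomorphism $\pi_1\widetilde W\to A\subset\K^\times$ defines a local
system, which is nontrivial on each summand because $Z$ projects
nontrivially to each. Let $\M_i$ be the first cohomology, with these
coefficients, of the infinite cyclic cover of zero surgery on the $i$th
summand. Define $\M_J$ and $\M_K$ in the same way.

These modules have a concrete description. In a pretzel summand, the local
system assigns to each bar an \emph{abscissa} $z\in A\subset\K^\times$,
well defined up to a common factor. A cocycle assigns to each bar a value
$\xi\in\K$ so that the affine maps $x\mapsto zx+\xi$ satisfy
\eqref{eq:pres}. If $\gamma_n$ has image $c\in\K^\times$, then
\begin{equation}\label{eq:interp}
\xi(H_n\gamma_n^m)=\xi(H_n)+\frac{c^m-1}{c-1}
\bigl(\xi(H_{n+1})-\xi(H_n)\bigr),
\end{equation}
where the fraction means $m$ if $c=1$. So a cocycle is determined by its
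values on any section, and these values are arbitrary. It follows that
$\M_i$ is the twisted cohomology of the capped Seifert surface. It has
dimension $N_i-2$, and the cup product is a nondegenerate $t$-equivariant
sesquilinear form $\langle\ ,\ \rangle$ on it. The modules $\M_J$ and
$\M_K$ carry such forms for the same reason.

\begin{lemma}\label{lem:even}
A self-dual simple module of dimension at least two occurs an even number
of times among the composition factors of
$\M_1\oplus\dots\oplus\M_r\oplus\M_J$.
\end{lemma}

\begin{proof}
The group $A\rtimes\Z$ is poly-(torsion-free abelian), and
$R=\operatorname{Frac}(\Q[A])[t^{\pm1}]$ is a principal ideal domain
obtained from its group ring by Ore localization. By
\cite[Theorem~4.4]{COT}, the kernel of $H_1(\partial W;R)\to H_1(W;R)$ is
its own annihilator for a nonsingular linking form. It therefore has half
the dimension. Dually, the image $L$ of $H^1(\widetilde W;\K)$ in $\M_K$
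is a submodule of half the dimension. It is isotropic, because the capped
Seifert surface is null-homologous in $\widetilde W$. Thus $\M_K/L$ is
dual to $L$, and every self-dual simple factor of $\M_K$ has even
multiplicity.

Passing from zero surgery to the knot exterior changes the module by a
factor of dimension at most one. By Mayer--Vietoris, the module of the
exterior of $K$ differs from the sum of the modules of its summands only
by one-dimensional factors.
\end{proof}

For the rest of this section and the next, fix a summand of length
$N\ge4$, and write $\M=\M_i$. By Lemma~\ref{lem:trans}, the four bars of
each column have distinct abscissae. Equation~\eqref{eq:interp} then says
that the four points $(z,\xi)$ of column $n$ lie on a line
$\xi=\ell_n(z)$. The coboundaries are the cocycles for which all the lines
coincide. Define the \emph{bend} $\sigma_n$ at gap $n$ by
\[
\ell_n(z)-\ell_{n-1}(z)=\sigma_n\,\bigl(z-z(H_n)\bigr).
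\]

The bars $U_{n-1},H_n,V_n$ are consecutive in $S_n$. Their neighborhood in
$F_n$ is a punctured torus. Let $g_n\in\M$ be the class dual to its
boundary, and let $\mathcal G_n\subset\M$ be the submodule generated by
$g_n$. We state the next two lemmas for gap $1$, using the notation
\[
u=z(U_0),\qquad h=z(H_1),\qquad v=z(V_1),\qquad X=h/u,\qquad Y=v/h.
\]
Thus $X$ and $Y$ are the images of $\gamma_0^{b_0}$ and $\gamma_1^{b_1}$.

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item Up to a unit, $g_1$ is represented by the cocycle equal to $z-uv/h$
on $U_0,H_1,V_1$ and to zero on the rest of $S_1$. For $\xi\in\M$,
\[
\langle\xi,g_1\rangle\doteq(X-1)(Y-1)\,\sigma_1(\xi).
\]
\item If $\mathcal G_1$ is isotropic, then $p_2,\dots,p_{N-1}$ can be
grouped into opposite pairs.
\item We have $z(U_0)\ne z(U_1)$ and $z(V_0)\ne z(V_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The boundary curve misses the three bars and crosses every other bar
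of $S_1$ once near each base point. Between the base points it follows
$U_0H_1^{-1}V_1$, whose abscissa is $uv/h$. Its dual is therefore a unit
times $z-uv/h$ on the other bars and zero on the three. Subtracting a
coboundary gives the stated representative.

Pairing with $g_1$ is evaluation on the boundary curve, which is a
commutator of $U_0H_1^{-1}$ and $H_1V_1^{-1}$. These loops act as affine
maps with multipliers $X^{-1},Y^{-1}$ and fixed points
$\ell_0(0),\ell_1(0)$. Their commutator is translation by a unit times
$(X-1)(Y-1)(\ell_1(0)-\ell_0(0))$, and
$\ell_1(0)-\ell_0(0)=-h\sigma_1$.

(2) Localize $\C[A]$ at its augmentation ideal $I$, and identify
$I^k/I^{k+1}$ with $\operatorname{Sym}^k(A\otimes\C)$. The coefficients of
the passage between sections, and those of the cup product, lie in this
local ring and reduce to the untwisted ones. Let $x,y\in A\otimes\C$ be
the classes of $X,Y$. Modulo $I^2$, the representative in (1) is
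$xe_1-ye_0$.

Choose a nonzero $t$-eigenfunctional $\psi$ on the invariant subspace of
$A\otimes\C$ generated by $x$ and $y$. Then $e=\psi(x)e_1-\psi(y)e_0$ is
nonzero. Reduce the equations $\langle g_1,t^mg_1\rangle=0$ modulo $I^3$
and evaluate at $\psi$. This gives $\omega(e,\tau^me)=0$ for all $m$, so
Lemma~\ref{lem:iso} applies.

(3) The functionals $\varphi(U_0)-\varphi(U_1)$ and
$\varphi(V_0)-\varphi(V_1)$ have the form $\omega(e,\varphi)$ with $e$ in
the span of $e_0,e_1$. If one of them vanished on $Z_i$, then $e$ would
lie in the invariant isotropic space $Z_i^\perp$. Lemma~\ref{lem:iso}
excludes this.
\end{proof}

We now define the holonomy. A character $\delta$ of $A$ acts on $\K$ by
$a\mapsto\delta(a)a$. Suppose that $\delta$ is past-trivial, and let
$\mathcal B$ be a basis of any module. The matrix relating
$t^{-m}\mathcal B$ to $t^{-m-1}\mathcal B$ is obtained by applying
$t^{-m}$ to a fixed matrix. So it is fixed by $\delta$ for all large $m$.
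Hence there is a unique $\delta$-semilinear bijection $\hat\delta$ of the
module such that, for each vector $\xi$,
\[
\hat\delta(t^{-m}\xi)=t^{-m}\xi\qquad\text{for all large }m.
\]
For a future-trivial character, define $\hat\delta$ using $t^m$ instead.
Every homomorphism of modules commutes with these maps. If $\delta_1$ is
past-trivial and $\delta_2$ is future-trivial, the \emph{holonomy}
\[
\Hol(\delta_1,\delta_2)
=\hat\delta_1\hat\delta_2\hat\delta_1^{-1}\hat\delta_2^{-1}
\]
is therefore $\K$-linear, preserves every submodule, and commutes with
every homomorphism.

The holonomy is trivial on $\M_J$. Indeed, the image of
$H_1(\widetilde X_J)$ in $A$ is a finitely generated $t$-invariant group,
so both characters are trivial on it. The module $\M_J$ is defined over
the subfield generated by this group.

\begin{lemma}\label{lem:hol}
\begin{enumerate}
\item If the end of $\delta_2$ is at most the start of $\delta_1$, then
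$\Hol(\delta_1,\delta_2)$ is the identity on $\M$.
\item Suppose $\delta_1$ starts at $0$ and $\delta_2$ ends at $1$. Put
$\alpha=\delta_1(\gamma_0)$ and $\beta=\delta_2(\gamma_1)^{-1}$. Then
\begin{equation}\label{eq:transv}
\Hol(\delta_1,\delta_2)\,\xi=\xi+c\,\langle\xi,g_1\rangle\,g_1,\qquad
c^{-1}\doteq(X-1)(\beta X-1)(Y-1)(Y-\alpha).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the module of all cocycles. On sections far in the past,
$\hat\delta_1$ acts by applying $\delta_1$ to each value, up to a common
constant factor that cancels in the commutator. By \eqref{eq:interp}, this
remains true on $S_n$ for all $n$ up to the start of $\delta_1$. Likewise,
$\hat\delta_2$ acts valuewise on all sections after the end of $\delta_2$.
If the end is less than the start, the two maps act valuewise on a common
section, and so they commute.

In the remaining cases, let the start be $0$ and the end be $k\in\{0,1\}$.
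Normalize $z(V_{N-1})=1$. Then $\delta_1$ fixes the abscissae of $S_0$, and
$\delta_2$ fixes those of $S_{k+1}$. For $i,j\in\{0,1\}$, consider cocycles
for the abscissae $\delta_1^i\delta_2^jz$. The inverse of the holonomy is
the composite of four transfers
\[
(0,0)\to(1,0)\to(1,1)\to(0,1)\to(0,0).
\]
A change of $i$ keeps the values on $S_0$, and a change of $j$ keeps the
values on $S_{k+1}$. If $k=0$, every transfer keeps $\ell_0$ and the values
on the other bars of the section. This proves (1).

Let $k=1$. The abscissae $(u,h,v)$ become
$(\alpha^iu,\alpha^i\beta^jh,\beta^jv)$. A change of $i$ keeps $\ell_0$ and
$\xi(V_1)$, and a change of $j$ keeps $\ell_1$ and $\xi(U_0)$. Hence the
bend $\sigma=\sigma_1$ takes the successive values
$\sigma,P\sigma,PQ\sigma,Q\sigma,\sigma$, where
\[
P=\frac{v-h}{v-\alpha h},\qquad Q=\frac{h-u}{\beta h-u}.
\]
The values on $V_2,\dots,V_{N-1}$ do not change, and both lines change by
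\begin{multline*}
\sigma\bigl(P(z-\alpha h)-PQ(z-\alpha\beta h)+Q(z-\beta h)-(z-h)\bigr)\\
=\frac{(1-\alpha)(1-\beta)X\sigma}{(Y-\alpha)(\beta X-1)}
\Bigl(z-\frac{uv}h\Bigr).
\end{multline*}
Lemma~\ref{lem:gap}(1) now gives \eqref{eq:transv}. Since
$\sigma_1(g_1)=0$, passing to the inverse only changes the sign of $c$.
\end{proof}

\section{The main composition factor}\label{sec:factor}

Lemma~\ref{lem:hol} has the following consequence.
\begin{equation}\label{eq:dich}
\text{If gap $n$ is a transition, every submodule of $\M$ contains $g_n$
or is orthogonal to it.}
\end{equation}

\begin{lemma}\label{lem:noniso}
There is a transition $n$ for which $\mathcal G_n$ is not isotropic.
\end{lemma}

\begin{proof}
Let $\mathcal I\subset\M$ be a maximal isotropic submodule. Call gap $n$
\emph{flat} if $g_n\in\mathcal I$, or equivalently if $\sigma_n$ vanishes
on $\mathcal I^\perp$. This property is periodic in $n$.

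It suffices to find a transition $n$ that is not flat. Indeed,
\eqref{eq:dich} then gives $g_n\in\mathcal I^\perp$. If $\mathcal G_n$
were isotropic, $\mathcal I+\mathcal G_n$ would be a larger isotropic
submodule. Transitions exist, so we may assume that some gap is flat.

We claim that if gap $1$ is flat and gap $2$ is not, then column $2$ is not
final. Let $\mathcal D$ be the module of cocycles that represent classes in
$\mathcal I^\perp$. It contains a cocycle $\xi$ with $\ell_0=\ell_1=0$ and
$\ell_2=z-z(H_2)$. Suppose that $\delta$ ends at column $2$, and normalize
$z(U_0)=1$. Then $\delta$ fixes the abscissae of $S_3$ and multiplies
$z(H_2)$ by some $\beta\ne1$. Reading values on $S_3$, we see that
$\hat\delta\xi$ vanishes on $U_0$ and $U_1$, and that its line $\ell_2$ is
a nonzero multiple of $z-\beta z(H_2)$. But $\hat\delta\xi\in\mathcal D$, so
its lines $\ell_0$ and $\ell_1$ coincide. By Lemma~\ref{lem:gap}(3) they
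are zero. Thus $\hat\delta\xi$ vanishes on $H_2$, which is a contradiction.

The same argument, read in the opposite direction, shows that a column is
not initial if the gap after it is flat and the gap before it is not.

By Lemma~\ref{lem:gap}(2), the two letters beside any flat gap are the two
letters that remain when all opposite pairs are deleted from $w$. They are
not opposite. Since $N\ge4$, the word also contains a pair $q,-q$, and one
of $q,-q$ differs from both remaining letters. So some column is beside no
flat gap. Take a maximal interval of such columns. Its first column is not
final, and hence is initial. Its last column is not initial, and hence is
final. By Lemma~\ref{lem:trans} there is a transition between them, and
this transition is not flat.
\end{proof}

\begin{proposition}\label{prop:main}
Counted with multiplicity, $\M$ has exactly one composition factor
$\Sigma$ of dimension at least two. For every transition $n$,
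\[
\Sigma\cong\mathcal G_n/(\mathcal G_n\cap\mathcal G_n^\perp).
\]
In particular, $\Sigma$ is self-dual, and the holonomy of
Lemma~\ref{lem:hol}(2) acts nontrivially on $\Sigma$ by formula
\eqref{eq:transv}.
\end{proposition}

\begin{proof}
We first show that, for every gap $n$, all composition factors of
$\mathcal G_n^\perp$ are one-dimensional. Take $n=1$. A cocycle
representing a class in $\mathcal G_1^\perp$ has $\ell_{mN}=\ell_{mN+1}$
for every $m$. These lines for consecutive values of $m$ agree on $U_{mN}$
and $U_{mN+1}$, so they coincide by Lemma~\ref{lem:gap}(3). After
subtracting a coboundary, the cocycle vanishes on all columns congruent to
$0$ or $1$ modulo $N$.

Filter such cocycles by the condition that they vanish on all columns
congruent to $0,\dots,l-1$. This is a filtration by submodules. Under this
condition $\xi(H_{l+mN})=0$, so $\xi(V_{l+(m+1)N})$ is a fixed nonzero
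multiple of $\xi(V_{l+mN})$. The single value $\xi(V_l)$ thus determines
$\xi$ on all columns congruent to $l$. So each step of the filtration has
dimension at most one.

Put $\Sigma_n=\mathcal G_n/(\mathcal G_n\cap\mathcal G_n^\perp)$. The
module $\M/\mathcal G_n$ is dual to $\mathcal G_n^\perp$. Hence, for every
$n$, the composition factors of $\M$ of dimension at least two are exactly
those of $\Sigma_n$.

Let $n$ be a transition. By \eqref{eq:dich}, a proper submodule of
$\mathcal G_n$ is orthogonal to $g_n$, and hence to $\mathcal G_n$. So
$\Sigma_n$ is zero or simple. If it is nonzero, it inherits a nondegenerate
form, and the holonomy acts on it as a nontrivial transvection. Its
dimension is then at least two. By Lemma~\ref{lem:noniso} this happens for
one transition. By the previous paragraph it then happens for all of them,
with the same simple module.
\end{proof}

\section{Matching the parameters}\label{sec:match}

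Write $\Sigma^{(i)}$ for the factor of $\M_i$ given by
Proposition~\ref{prop:main}. Suppose that $i\ne j$, that $N_i,N_j\ge4$, and
that $\Sigma^{(i)}\cong\Sigma^{(j)}$. We mark the data of summand $j$ with
a prime.

\begin{lemma}\label{lem:sync}
We have $N_i=N_j$. After shifting the indices of summand $j$, the following
holds for every $n$. Some past-trivial character starts at $n$ in both
summands, and some future-trivial character ends at $n$ in both summands.
\end{lemma}

\begin{proof}
Let $s(n)$ be the supremum of the starts in summand $j$ of the past-trivial
characters that start at $n$ in summand $i$. Let $e(n)$ be the infimum of
the ends in summand $j$ of the future-trivial characters that end at $n$ in
summand $i$. We use $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.
Lemma~\ref{lem:active} says that, for every integer $k$,
\begin{equation}\label{eq:either}
s(n)\ge k\quad\text{or}\quad e(n)<k .
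\end{equation}

Suppose that $\delta_1$ starts at $n$ and $\delta_2$ ends at $n+1$ in
summand $i$. Their holonomy is nontrivial on $\Sigma^{(i)}$, and hence on
$\M_j$. By Lemma~\ref{lem:hol}(1), the start of $\delta_1$ in summand $j$
is less than the end of $\delta_2$ there. Thus, if column $n$ is initial
and column $n+1$ is final, then $s(n)$ and $e(n+1)$ are finite and
\begin{equation}\label{eq:less}
s(n)<e(n+1).
\end{equation}

If column $n$ were not final, \eqref{eq:either} would give $s(n)=+\infty$.
Then column $n+1$ would not be final either. By induction and periodicity
no column would be final, contrary to Lemma~\ref{lem:trans}. So every
column is final, and similarly every column is initial. Now
\eqref{eq:either} and \eqref{eq:less} give
\[
e(n)\le s(n)<e(n+1)\qquad\text{for all }n .
\]
The action of $t$ gives $e(n+N_i)=e(n)+N_j$. Hence $N_i\le N_j$, and by
symmetry $N_i=N_j$. It follows that $e(n)=s(n)=e(0)+n$.
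\end{proof}

\begin{lemma}\label{lem:parallel}
For every $n$, there is $\mu_n\in\Q^\times$ such that
$\gamma_n'=\mu_n\gamma_n$ in $A\otimes\Q$.
\end{lemma}

\begin{proof}
Take $n=1$. Choose $\delta_1$ starting at $0$ and $\delta_2$ ending at $1$
in both summands. Identify $\Sigma^{(i)}$ with $\Sigma^{(j)}$, and compare
the two expressions \eqref{eq:transv} for the holonomy. They give
$g_1'=\kappa g_1$ for some $\kappa\in\K^\times$. The two forms are related
by $\langle\xi,\zeta\rangle'=\langle\xi,\Phi\zeta\rangle$ for a module
automorphism $\Phi$. Since $\Phi$ commutes with the holonomy,
$\Phi g_1=\rho g_1$ for some $\rho\in\K^\times$. Therefore
\begin{equation}\label{eq:norm}
c=c'\,\kappa\bar\kappa\,\bar\rho .
\end{equation}
Each $t^m(\rho)$ is an eigenvalue of $\Phi$, so a power of $t$ fixes
$\rho$.

Work in the group ring of a finitely generated subgroup of $A$ over which
all these elements are defined. Consider a prime $a-\zeta$, where $a$ is
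primitive in this subgroup and $\zeta$ is a root of unity. The involution
preserves this prime, so $\kappa\bar\kappa$ has even order along it.

Suppose that $\rho$ has a zero or pole along $a-\zeta$. Then the Newton
polytope of its numerator or denominator has an edge parallel to $a$. A
power of $t$ permutes the edge vectors of that polytope, so $a$ is periodic
under $t$. Past-trivial and future-trivial characters are trivial on
periodic elements. However,
\begin{equation}\label{eq:moves}
\delta_1(X)=1,\qquad\delta_1(Y)=\alpha^{-1}\ne1,\qquad
\delta_2(X)=\beta\ne1,
\end{equation}
and likewise for $X',Y'$. So $\rho$ has order zero along every prime that
divides $c^{-1}$ or $c'^{-1}$.

Let $\mathcal E_X$ and $\mathcal E_Y$ be the divisors of $(X-1)(\beta X-1)$
and $(Y-1)(Y-\alpha)$. Define $\mathcal E_{X'}$ and $\mathcal E_{Y'}$
similarly. These divisors are nonzero and reduced, and \eqref{eq:norm}
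gives
\[
\mathcal E_X+\mathcal E_Y\equiv\mathcal E_{X'}+\mathcal E_{Y'}\pmod 2 .
\]
If $X=a^m$ with $a$ primitive, then $\mathcal E_X$ consists of $2|m|$
primes of the form $a-\zeta$. So $\mathcal E_X$ determines $X$ up to
inversion, and the same holds for the other three divisors. By
\eqref{eq:moves}, $\mathcal E_Y$ differs from both $\mathcal E_X$ and
$\mathcal E_{X'}$.

If $X$ and $Y$ are not parallel in $A\otimes\Q$, two directions occur on
the left side. Then $\mathcal E_Y$ equals $\mathcal E_{X'}$ or
$\mathcal E_{Y'}$, and so it equals $\mathcal E_{Y'}$. If $X$ and $Y$ are
parallel, the left side is nonzero and has one direction. Then $X'$ and
$Y'$ both have that direction. In either case $Y'$ is parallel to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nontrivial relation gives a slice knot \eqref{eq:sum} in which some word
of length at least four occurs, and no such word occurs with both signs.
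Choose $i$ with $N_i\ge4$. The module $\Sigma^{(i)}$ is simple and
self-dual, and it occurs once in $\M_i$. It does not occur in $\M_J$, where
every holonomy is trivial. Summands of length two have zero module. So
Lemma~\ref{lem:even} gives $j\ne i$ with $N_j\ge4$ and
$\Sigma^{(j)}\cong\Sigma^{(i)}$. Put $N=N_i=N_j$.

The projection of $Z$ to $C_{w_i}\oplus C_{w_j}$ is coisotropic. By
Lemma~\ref{lem:parallel}, it lies in the $N$-dimensional subspace defined
by $\theta_n'=\mu_n\theta_n$ for $0\le n<N$. It therefore equals this
subspace and is a $\tau$-invariant Lagrangian. By \eqref{eq:B},
\[
\varepsilon_i\Bigl(\sum p_n\theta_n^2+\bigl(\sum\theta_n\bigr)^2\Bigr)
+\varepsilon_j\Bigl(\sum p_n'\mu_n^2\theta_n^2
+\bigl(\sum\mu_n\theta_n\bigr)^2\Bigr)=0
\]
identically in $\theta_0,\dots,\theta_{N-1}$. The mixed terms give
$\mu_m\mu_n=-\varepsilon_i\varepsilon_j$ for $m\ne n$. Since $N\ge3$, all
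$\mu_n$ are equal, and their square is $-\varepsilon_i\varepsilon_j$. They
are rational, so $\varepsilon_j=-\varepsilon_i$ and $\mu_n^2=1$. The square
terms now give $p_n'=p_n$ for all $n$. Thus $w_i$ occurs with both signs,
which is a contradiction.
\end{proof}

\subsection*{Consequences}

For \emph{Corollary~\ref{cor:class}}, recall that $P_w$ is smoothly
concordant to $P_{w^{\mathrm{red}}}$, and apply Theorem~\ref{thm:main} to
the difference of the two reduced knots. A half-turn of the diagram about
an axis parallel to the twist regions shows that the reverse of $P_w$ is
the knot of the word $w$ read backwards.

For \emph{Corollary~\ref{cor:sums}}, it suffices to treat sums of reduced
knots, since undoing a reduction preserves the ribbon property. If such a
sum is slice, Theorem~\ref{thm:main} groups its summands of length at least
four into ribbon knots $P_w\mathbin\#-P_w$. The remaining nontrivial
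summands are two-bridge knots. If there are none, the sum is ribbon. If the
whole sum is smoothly slice, so is the sum of its two-bridge summands, and
Lisca \cite{Lis} proved that a smoothly slice sum of two-bridge knots is
ribbon. Finally, a single knot of reduced length two has nontrivial
Alexander polynomial by \eqref{eq:alex}. A topologically slice three-strand
pretzel knot with nontrivial Alexander polynomial is ribbon
\cite{Mil1,Sau}.

\end{document}
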